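\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
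\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Images of mapping class groups at the ramified prime]
{Images of mapping class groups in Integral TQFT at the ramified prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmer and Masbaum computed the order spanned by the mapping class group
in Integral $\SO(3)$-TQFT at a prime $p\geq5$. We pass from this linear
span to the group itself. For a closed surface of genus $g\geq4$, the
$k$-th lower central subgroup of the Torelli group is $p$-adically dense
in the $k$-th special unitary congruence subgroup of their order if and
only if $k\geq2(g-1)(p-3)-7$. We obtain the exact congruence level of the
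closure of the image, and similar results for surfaces of genus $g\geq3$
with one boundary component.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Witten-Reshetikhin-Turaev $\SO(3)$-TQFT at a root of unity $\zeta$ of
prime order $p$ provides unitary representations of centrally extended
mapping class groups. They preserve lattices over $\Z[\zeta]$ \cite{GM1},
so one can ask how large the image is at each place of the cyclotomic
field. For closed surfaces, Larsen and Wang \cite{LW} proved density in the
projective unitary group, and Masbaum and Reid \cite{MR} combined this with
strong approximation to obtain large finite quotients. Detcherry, Godfard
and Santharoubane \cite{DGS} have recently proved, for all colored surfaces
of genus at least three, both density and surjectivity modulo ideals prime
to $p$. This determines the closure of the image away from $p$.

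The ramified prime $h=1-\zeta$ behaves differently. Gilmer and Masbaum
\cite{GM3} computed the image of the group algebra when the surface has at
most one boundary component. They found an order which is in general not
maximal at $h$. The two resulting composition factors modulo $h$ are
representations of a finite symplectic group \cite{GM4}, so the image of
the group modulo $h$ is very small. Detcherry and Santharoubane \cite{DS}
determined the kernel modulo $h$ for closed surfaces, and also the kernel
modulo $h^2$ when the genus and $p$ are large.

In this paper we study the image of the group modulo all high powers of
$h$. We will see that from a certain depth on, the only conditions that it
satisfies are to lie in the order of \cite{GM3}, to be unitary, and to have
determinant one. For closed surfaces of genus at least four we find this
depth exactly.

\section{Statement of the main results}\label{sec.results}

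Let $p\geq5$ be a prime and $\zeta$ a primitive $p$-th root of unity. We
put
$$d=(p-1)/2,\qquad h=1-\zeta,\qquad \cO=\Z_p[\zeta],\qquad
K=\mathbb{Q}_p(\zeta).$$
All closures are taken in the $p$-adic topology. Let $\Sigma$ be a compact
oriented surface of genus $g$ with one boundary component. Let $\tG$ be the
central extension of its mapping class group used in \cite{GM3}; it is
generated by lifts of Dehn twists. Let $\cI_1\subset\tG$ be the preimage of
the Torelli group, and let $\cI_{k+1}=[\cI_1,\cI_k]$.

\begin{conv}
Unless stated otherwise, $g\geq3$.
\end{conv}

For $0\leq c\leq d-1$, let $\cS_c$ be the Integral TQFT lattice of $\Sigma$
with boundary color $2c$, with scalars extended to $\cO$. The group $\tG$
acts on $V_c=\cS_c\otimes K$ by a representation $\rho_c$ which preserves a
nondegenerate Hermitian form. We write $x^*$ for the adjoint of $x$. The
representation $\rho_0$ is that of the closed surface of genus $g$. Put
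$\rho=\bigoplus_c\rho_c$, and let $G_c$ and $G$ be the closures of
$\rho_c(\tG)$ and $\rho(\tG)$.

We recall the basis of $\cS_c$ from \cite[Theorem 4.1]{GM1}. The capped-off
surface bounds a handlebody whose spine is a lollipop tree. This consists
of $g$ loops, attached in order by sticks to a path which ends in an edge
colored $2c$. Let $\sigma$ be an admissible coloring with stick colors
$2e_i$ and loop colors $l_i$, where $e_i\leq l_i\leq d-1$, and put
$|\sigma|=\sum e_i$. Let $x_\sigma$ be obtained from the colored tree by
lowering each $l_i$ to $e_i$ and inserting $((z_i+2)/h)^{l_i-e_i}$, where
$z_i$ is a parallel of the $i$-th loop. The vectors
$h^{-\lfloor(|\sigma|-c)/2\rfloor}x_\sigma$ form a basis of $\cS_c$.
Sorting them by the parity of $|\sigma|-c$ gives
$\cS_c=\cS_c^{ev}\oplus\cS_c^{odd}$. Both summands are nonzero for
$g\geq3$.

With respect to this decomposition, define lattices in $\End_K(V_c)$ by
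\begin{equation}\label{J}
J_c^{2m}=h^m\begin{bmatrix}\cO&h\cO\\ \cO&\cO\end{bmatrix},\qquad
J_c^{2m+1}=h^m\begin{bmatrix}h\cO&h\cO\\ \cO&h\cO\end{bmatrix}
\qquad(m\in\Z),
\end{equation}
where each block stands for all matrices with entries in the indicated
ideal. Our starting point is the main theorem of \cite{GM3}, which holds in
every genus.

\begin{thm}[Gilmer--Masbaum]\label{GM}
The $\cO$-span of $\rho_c(\tG)$ is $J_c^0$.
\end{thm}

The $J_c^k$ are the powers of the radical of this order.

\begin{de}
For $k\geq1$, the $k$-th congruence subgroup is
$$\SU_k(V_c)=\{x\in1+J_c^k\mid x^*x=1,\ \det x=1\}.$$
\end{de}

Our main result is the following.

\begin{thm}\label{closed}
Let $g\geq4$ and $k\geq1$. For the closed surface of genus $g$, the
following are equivalent:
\begin{enumerate}
\item[(a)] the closure of $\rho_0(\cI_k)$ is equal to $\SU_k(V_0)$;
\item[(b)] $G_0$ contains $\SU_k(V_0)$;
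\item[(c)] $k\geq2(g-1)(p-3)-7$.
\end{enumerate}
\end{thm}

It will be deduced in \S\ref{sec.closed} from the next theorem, which
treats all boundary colors simultaneously.

\begin{thm}\label{total}
Let $g\geq3$ and $k\geq1$. The following are equivalent:
\begin{enumerate}
\item[(a)] the closure of $\rho(\cI_k)$ is equal to
$\prod_{c=0}^{d-1}\SU_k(V_c)$;
\item[(b)] $G$ contains $\prod_{c=0}^{d-1}\SU_k(V_c)$;
\item[(c)] $k\geq2g(p-3)-7$.
\end{enumerate}
\end{thm}

For a single arbitrary color we locate the threshold to within $2(p-3)$.
Since $pJ_c^k=J_c^{k+2(p-1)}$, this is less than one factor of $p$.

\begin{thm}\label{single}
Let $g\geq3$ and $0\leq c\leq d-1$. The closure of $\rho_c(\cI_k)$ is equal
to $\SU_k(V_c)$ whenever
$$k\geq k_c:=2g(p-3)-\max\{7,\,4c+3\}.$$
If $1\leq k<2(g-1)(p-3)-7$, then $G_c$ does not contain $\SU_k(V_c)$.
\end{thm}

Theorems \ref{total} and \ref{single} are proved in
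\S\S\ref{sec.skein}--\ref{sec.proof}.

Let $\fe$ and $\fo$ be the ranks of $\cS_c^{ev}$ and $\cS_c^{odd}$. The
number $D=\fe+\fo$ is given by the Verlinde formula, and $\delta=\fe-\fo$
by a similar trigonometric sum found in \cite{GM3}. These two numbers
govern the growth of the finite images of $\tG$.

\begin{cor}\label{level}
Let $g\geq4$ and $c=0$. Put $N_0=(g-1)(p-3)-3$ and
$\varepsilon=(-1)^{g(d-1)}$, and let $N\geq1$.
\begin{enumerate}
\item $G_0$ contains every special unitary automorphism of $\cS_0$ which is
the identity modulo $h^N$ if and only if $N\geq N_0$.
\item Let $G(N)$ be the image of $\tG$ in $\Aut(\cS_0/h^N\cS_0)$. For
$N\geq N_0$,
$$\log_p\frac{|G(N+1)|}{|G(N)|}=
\begin{cases}(D^2-\varepsilon\delta)/2&\text{if $N$ is even,}\\
(D^2+\varepsilon\delta)/2-1&\text{if $N$ is odd.}\end{cases}$$
\end{enumerate}
\end{cor}

For example, if $p=5$ and $g=4$, then $D=50$ and $\delta=34$. The level is
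$h^3$, and from there on the orders of the finite images grow alternately
by the factors $5^{1266}$ and $5^{1233}$.

\begin{rems}
(1) The proofs do not use the density or surjectivity theorems quoted in
the introduction. The central step is to find an element far down the lower
central series whose leading term is an operator of rank one.

(2) To find it, we replace a bounding pair map by the difference of its two
curves in the skein algebra. The idea that this difference is a cubic
element which carries the Johnson homomorphism is due to Tsuji \cite{Ts},
who works over $\mathbb{Q}$ with a formal parameter. The Poisson algebra of
\S\ref{sec.lead} is also closely related to the weight systems of Habiro
and Massuyeau \cite{HM}. We prove the integral statements that we need.
\end{rems}

\section{Symbols, and proof of Corollary \ref{level}}\label{sec.sym}

Let $t$ be a square root of $\zeta-\zeta^{-1}$. The vectors
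$t^{c-|\sigma|}x_\sigma$ form a basis of the lattice
\begin{equation}\label{Sprime}
\cS'_c=\cO[t]\,\cS_c^{ev}\oplus t^{-1}\cO[t]\,\cS_c^{odd}.
\end{equation}
Write $F_c=\cS'_c/t\cS'_c=F_c^+\oplus F_c^-$ for its reduction, an
$\F_p$-vector space. An endomorphism of $F_c$ is \emph{even} if it
preserves the two summands and \emph{odd} if it maps each into the other.
By \eqref{J}, an element $x\in\End_K(V_c)$ lies in $J_c^k$ if and only if
$x\cS'_c\subset t^k\cS'_c$. The \emph{symbol}
$$\sym_k(x)=t^{-k}x \bmod t$$
identifies $J_c^k/J_c^{k+1}$ with the endomorphisms of $F_c$ of the parity
of $k$. Symbols are multiplicative, and
$\tr x\equiv t^k\tr\sym_k(x)\pmod{t^{k+1}}$. These definitions also make
sense in genus one and two.

The group $\tG$ acts on $F_c$ through $\sym_0$. By Theorem \ref{GM}, the
modules $F_c^+$ and $F_c^-$ are absolutely irreducible and not isomorphic.
By \cite[\S3]{GM4}, the action factors through $\Sp=\Sp(2g,\F_p)$. Hence
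$\rho_c(\cI_1)\subset1+J_c^1$, and $\rho_c(\cI_k)\subset\SU_k(V_c)$ for
$k\geq2$.

Since $J_c^0$ is spanned by a group of unitary operators, it is stable
under $*$, and so are the powers of its radical. Thus $*$ induces an
involution $\iota_k$ on the symbols of degree $k$, and
$$\iota_{k+2}=-\iota_k,\qquad
\iota_{k+l}(XY)=\iota_l(Y)\iota_k(X),\qquad \tr\iota_0(X)=\tr X.$$
Let $\fu_k$ be the $(-1)$-eigenspace of $\iota_k$, and let
$\fs_k\subset\fu_k$ be the subspace of trace zero. We write $\fs_k(c)$ when
the color matters. If $k\geq1$ and $x\in1+J_c^k$ is unitary, then
$\sym_k(x-1)\in\fu_k$. If also $\det x=1$, this symbol lies in $\fs_k$.

\begin{lem}\label{linalg}
\begin{enumerate}
\item For odd $k$, restriction to $F_c^+$ is an isomorphism from
$\fu_k=\fs_k$ onto $\Hom(F_c^+,F_c^-)$.
\item The trace pairing $\fu_k\times\fu_{-k}\to\F_p$ is perfect. If
$k\not\equiv2\pmod4$, then $\fs_k=\fu_k$. If $k\equiv2\pmod4$, the
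annihilator of $\fs_k$ is the line of scalars.
\item With $\varepsilon=(-1)^{g(d-1)+c}$, we have
$\dim\fu_{2N}=(\fe^2+\fo^2-(-1)^N\varepsilon\delta)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\iota_0$ exchanged $\End(F_c^+)$ and $\End(F_c^-)$, then $F_c^-$ would
be dual to $F_c^+$. This is impossible, because simple $\Sp$-modules in
characteristic $p$ are self-dual. So $\iota_0$ fixes the projections onto
$F_c^\pm$. For odd $k$, it follows that $\iota_k$ exchanges the two
off-diagonal blocks, which gives (1).

The trace pairing between symbols of degrees $k$ and $-k$ is perfect, and
is invariant under $(\iota_k,\iota_{-k})$. For even $k$, the identity is an
eigenvector of $\iota_{-k}$ with eigenvalue $(-1)^{k/2}$. This gives (2).

On $\End(F_c^\pm)$, the map $\iota_0$ is the adjoint for an
$\varepsilon^\pm$-symmetric bilinear form. The sign $\varepsilon^\pm$ is
characterized by the existence of a rank one operator $u$ with
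$\iota_0(u)=\varepsilon^\pm u$. We have $\varepsilon^+=\varepsilon$; this is
noted in \cite[\S2]{GM3}, and also follows from \eqref{iotau} and Lemma
\ref{integral} below. Take such a $u\in\End(F_c^+)$, and take $X\in\fu_1$
with $Xu\neq0$. Applying $\iota_1$ gives $uX\neq0$, so
$XuX\in\End(F_c^-)$ has rank one. Since
$\iota_0(XuX)=-\iota_2(XuX)=-\varepsilon XuX$, we get
$\varepsilon^-=-\varepsilon$, and (3) follows.
\end{proof}

Write $J^k=\bigoplus_cJ_c^k$, and put
$$\fL_k=\{\sym_k(\rho(\gamma)-1)\mid\gamma\in\cI_k\}
\subset\bigoplus_c\fs_k(c).$$
Products in the group give sums of symbols, and commutators give Lie
brackets. Thus $\fL=\bigoplus_{k\geq1}\fL_k$ is a graded Lie algebra over
$\F_p$, generated by $\fL_1$ and stable under conjugation by $\Sp$. When
$c$ is fixed, $\fl_k$ denotes the projection of $\fL_k$ to $\fs_k(c)$.

\begin{lem}\label{approx}
Let $k\geq2$. If $\fl_j=\fs_j(c)$ for all $j\geq k$, then $\rho_c(\cI_k)$
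is dense in $\SU_k(V_c)$. If $\fL_j=\bigoplus_c\fs_j(c)$ for all $j\geq k$,
then $\rho(\cI_k)$ is dense in $\prod_c\SU_k(V_c)$.
\end{lem}

\begin{proof}
For $j\geq k$, any element of the $j$-th congruence subgroup can be moved
into the next one by an element of $\cI_j\subset\cI_k$. Now iterate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{level} assuming Theorem \ref{closed}]
We have
$$J_0^{2N}\subset h^N\End(\cS_0)\subset J_0^{2N-1}.$$
If $x$ is unitary and $x-1\in h^N\End(\cS_0)$, then $\sym_{2N-1}(x-1)$
vanishes on $F_0^+$. It is therefore zero by Lemma \ref{linalg}(1). So the
group in (1) is $\SU_{2N}(V_0)$, and (1) follows.

Lifts of Dehn twists act with order dividing $p$, so determinants of
elements of $G_0$ are $p$-th roots of unity. Such a root equals $1$ if it is
$1$ modulo $h^2$. For $N\geq N_0$, the kernel of $G_0\to G(N)$ is therefore
$\SU_{2N}(V_0)$. Every element of $\fs_k$ is the symbol of an element of
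$\SU_k(V_0)$ when $k\geq3$, by Lemma \ref{lift} below. So the exponent in
(2) is $\dim\fs_{2N}+\dim\fs_{2N+1}$, which is given by Lemma \ref{linalg}.
\end{proof}

\begin{lem}\label{lift}
If $k\geq3$ and $X\in\fs_k(c)$, then $X=\sym_k(x-1)$ for some
$x\in\SU_k(V_c)$.
\end{lem}

\begin{proof}
Lift $X$ to $y\in J_c^k$ with $y^*=-y$. Choose a self-adjoint $e\in J_c^0$
of trace one, by averaging any element of trace one with its adjoint. As
$\tr y$ is divisible by $t^{k+1}$, the element $y'=y-(\tr y)e$ is a
skew-adjoint lift of $X$ of trace zero. Now $p$ is a unit times
$t^{2(p-1)}$ and $k>2$. So $x=\exp y'$ converges, and it has the required
properties.
\end{proof}

\section{Curve operators and their traces}\label{sec.skein}

We use the skein-theoretic construction of the TQFT in \cite{BHMV}. Let
$\cK$ be the Kauffman bracket skein algebra of $\Sigma\times[0,1]$ over
$\Z_p[A^{\pm1}]$. It acts on each $V_c$, with $A=-\zeta^{d+1}$. We denote
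these actions by $\rho_c$ and $\rho$ as well. For $\gamma\in\tG$ and
$r\in\cK$ we have $\rho(\gamma)\rho(r)\rho(\gamma)^{-1}=\rho(\gamma(r))$.

A simple closed curve $\alpha$ defines $z_\alpha\in\cK$. The operator
$\rho(z_\alpha)$ is self-adjoint and diagonalizable, with eigenvalues among
$$\lambda_j=-\zeta^{j+1}-\zeta^{-j-1}\qquad(0\leq j\leq d-1).$$
A lift of the Dehn twist about $\alpha$ acts by the operator $T_\alpha$
which equals $\mu_j=\zeta^{j(j+2)/2}$ on the $\lambda_j$-eigenspace. Here
exponents of $\zeta$ are read in $\Z_p$. For distinct $i,j\leq d-1$, the
difference $\mu_i-\mu_j$ is a unit times $h$.

The colored lollipop trees themselves form the \emph{graph basis} of $V_c$.
It is orthogonal. The quantum integers $[1],\dots,[p-1]$ are units of $\cO$,
so we may scale the form to make the norms of these vectors units.

\begin{lem}\label{twist}
Put $y_\alpha=\rho(z_\alpha+2)/h$. Then
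$\cO[y_\alpha]=\cO[T_\alpha]\subset J^0$. If $(\alpha,\beta)$ is a bounding
pair, then $y_\alpha-y_\beta\in J^1$ and
$$T_\alpha T_\beta^{-1}\equiv1+\tfrac12(y_\alpha-y_\beta)\pmod{J^2}.$$
\end{lem}

\begin{proof}
We regard $T_\alpha$ and $y_\alpha$ as functions $T$ and $y$ of
$s=j+1\in\{1,\dots,d\}$, and put $w=hs^2$. By Lagrange interpolation, every
function with values in $h^d\cO$ lies in $h\cO[w]$. Expand
$$T=\sum_{i\geq0}(-h)^i\binom{(s^2-1)/2}{i},\qquad
y=\sum_{i\geq2}(-h)^{i-1}\left(\binom si+\binom{-s}i\right).$$
The terms with $i\geq d$ in the first sum, and those with $i>d$ in the
second, lie in $h\cO[w]$. For $i\leq d$, the last bracket is a polynomial in
$s^2$ over $\Z_p$ of degree at most $i/2$, and it equals $s^2$ for $i=2$.
Hence, modulo $h\cO[w]$,
$$y\equiv-w,\qquad y^d\equiv0,\qquad T\equiv\sum_{i<d}(y/2)^i/i!\,.$$
Nakayama's lemma gives $\cO[y]=\cO[w]=\cO[T]$. In particular $y_\alpha$ is
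a polynomial in $T_\alpha$ which does not depend on $\alpha$.

For a bounding pair, $T_\alpha\equiv T_\beta$ modulo $J^1$, and so
$y_\alpha-y_\beta\in J^1$. Put $E(y)=\sum_{i\leq d}(y/2)^i/i!$. Since
$y_\alpha$ and $y_\beta$ commute, we have modulo $J^2=hJ^0$
\[T_\alpha-T_\beta\equiv E(y_\alpha)-E(y_\beta)
\equiv(y_\alpha-y_\beta)E'(y_\beta)
\equiv\tfrac12(y_\alpha-y_\beta)T_\beta.\qedhere\]
\end{proof}

Let $Z$ be the quantum invariant, normalized by $Z(S^1\times S^2)=1$, and
let $M_m$ be the connected sum of $m$ copies of $S^1\times S^2$. Then
$Z(M_m)=\mathcal D^{m-1}$, where $\mathcal D^2=-p/(\zeta-\zeta^{-1})^2$ is a
unit times $h^{p-3}$. We will use twice the standard fact that
\begin{equation}\label{fusion}
Z(M_m,X)/Z(M_m)\in\cO
\end{equation}
for every colored graph $X\subset M_m$. To see it, present $M_m$ by surgery
on an unlink and fuse the strands passing through each component. The
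fusion coefficients lie in $\cO$, since the quantum integers in their
denominators are units. Each surgery curve then contributes a factor $0$ or
$\mathcal D$, and the remaining graphs in $S^3$ have evaluations in $\cO$.

For $x=(x_c)\in\bigoplus_c\End(V_c)$, put $\Tr x=\sum_c[2c+1]\tr x_c$.

\begin{lem}\label{trace}
For $r\in\cK$, we have $\Tr\rho(r)\in h^{g(p-3)}\cO$ and
$\tr\rho_c(r)\in h^{(g-1)(p-3)}\cO$.
\end{lem}

\begin{proof}
Let $\widehat\Sigma$ be the capped-off surface. Then $\tr\rho_c(r)$ is the
invariant of $\widehat\Sigma\times S^1$, containing $r$ and the circle
through the marked point colored $2c$. Surgery on that circle produces
$M_{2g}$. By the surgery formula, $\Tr\rho(r)$ is a unit times
$\mathcal D\,Z(M_{2g},r)$. So it is divisible by $\mathcal D^{2g}$, by
\eqref{fusion}.

The element $z_{\partial\Sigma}$ acts on $V_c$ by
$\lambda_{2c}=-\zeta^{2c+1}-\zeta^{-2c-1}$. Any two of these $d$ scalars
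differ by a unit times $h^2$. Apply the first assertion to
$r\prod_{c'\neq c}(z_{\partial\Sigma}-\lambda_{2c'})$ to get the second.
\end{proof}

This divisibility accounts for the lower bounds in all three theorems.

\begin{prop}\label{obstruction}
Let $k\geq1$. If $G\supset\prod_c\SU_k(V_c)$, then $k\geq2g(p-3)-7$. If
$G_c\supset\SU_k(V_c)$, then $k\geq2(g-1)(p-3)-7$.
\end{prop}

\begin{proof}
Put $m=g(p-3)$. If the first assertion fails, we may take $k=2m-8$, which
is a positive multiple of $4$. The $\cO$-span $R$ of $\rho(\cK)$ is a closed
algebra normalized by $G$, and $\Tr R\subset h^m\cO$.

Fix $c$. By Theorem \ref{GM} and Lemma \ref{twist}, the symbols of the
$y_\alpha$ generate the noncommutative algebra
$\End(F_c^+)\times\End(F_c^-)$. So there are $r=\rho(z_\alpha+2)$ and
$r'=\rho(z_\beta+2)$ such that $Y=[\sym_2r,\sym_2r']$ is nonzero on $F_c$.
Since $r$ and $r'$ are self-adjoint, $Y|_{F_c}\in\fu_4=\fu_{-k}$. By Lemma
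\ref{linalg}(2), there is $X\in\fs_k(c)$ with $\tr(XY)\neq0$. Lift $X$ to
$x\in\SU_k(V_c)$ by Lemma \ref{lift}, and let $x$ be the identity on the
other summands. Then $x\in G$, and
$$\Tr\big((xrx^{-1}-r)r'\big)\equiv(2c+1)\,t^{k+4}\tr(XY)\pmod{t^{k+5}}.$$
The left side is divisible by $t^{2m}=t^{k+8}$, which is a contradiction.

The second assertion is proved in the same way, with $m=(g-1)(p-3)$ and the
trace on $V_c$ in place of $\Tr$.
\end{proof}

\section{Leading terms of skein elements}\label{sec.lead}

Let $\cX=\cK/(A+1)$, and write $\bar r$ for the class of $r\in\cK$. Sending
a knot to minus the trace of its holonomy identifies $\cX$ with the
$\Z_p$-algebra generated by the trace functions on
$\Hom(\pi_1\Sigma,\SL_2)=\SL_2^{2g}$; see \cite{Bu}, and \cite{CM} for
injectivity. We expand these functions at the trivial representation.

For traceless $2\times2$ matrices put $x\cdot y=-\frac12\tr(xy)$ and
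$x\times y=\frac12[x,y]$. These operations obey the usual rules of vector
algebra in dimension three, and $xy=-x\cdot y+x\times y$. Let $\alpha_i$ and
$\beta_i$ be the meridian and the longitude of the $i$-th loop of the
lollipop tree, joined to a base point so as to generate $\pi_1\Sigma$. We
use the letters $a_i,b_i$ both for their classes in $H=H_1(\Sigma;\Z)$ and
for the traceless parts of their holonomies. By linearity, every $x\in H$
becomes a vector-valued function. Let $P=\bigoplus_mP_m$ be the graded
$\Z_p$-algebra of polynomials generated by
$$x\cdot y\in P_2,\qquad\tau(x,y,z)=x\cdot(y\times z)\in P_3
\qquad(x,y,z\in H).$$

The holonomy of a generator has the form $s+x$, with $s^2=1-x\cdot x$.
Multiplying out words shows that $\cX$ is obtained from $P$ by adjoining
these $2g$ square roots $s$. Expanding them near $s=1$ gives every element
of $\cX$ a Taylor series in $\prod_mP_m$. Let $\fn\subset\cX$ be the ideal
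of functions vanishing at the trivial representation. It is generated by
the $\bar z_\alpha+2$. Since $2$ is invertible, Taylor expansion gives
\begin{equation}\label{etale}
\cX/\fn^m\cong P/(P_{>0})^m\qquad(m\geq1).
\end{equation}

Commutators in $\cK$ are divisible by $1-A^2$, and $(rr'-r'r)/(1-A^2)$
induces a Poisson bracket on $\cX$. Up to a constant it is Goldman's bracket
\cite{BFK,Go}. Its value at a representation is the intersection number of
the differentials of the two functions, viewed as $1$-cycles with
coefficients in the adjoint local system. Compute this number on a wedge of
$2g$ circles onto which $\Sigma$ retracts. One obtains a bilinear expression
in the first derivatives, whose coefficients are regular functions on
$\SL_2^{2g}$. At the trivial representation it is the intersection form of
$H$ tensored with the dot product.

Consequently, if two Taylor series begin with $f\in P_m$ and $f'\in P_{m'}$,
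the series of their bracket begins with the (possibly zero) term
\begin{equation}\label{bracket}
\{f,f'\}=\kappa\sum_i\big(\nabla_{a_i}f\cdot\nabla_{b_i}f'
-\nabla_{b_i}f\cdot\nabla_{a_i}f'\big)\in P_{m+m'-2}.
\end{equation}
Here $\kappa=\pm1$. Indeed, $\bar z_\alpha+2$ begins with
$[\alpha]\cdot[\alpha]$, and the skein relation shows that the bracket of
$\bar z_{\alpha_1}$ and $\bar z_{\beta_1}$ is
$\pm(\tr\alpha_1\beta_1-\tr\alpha_1\beta_1^{-1})=\mp4\,a_1\cdot b_1$.

Let $\fP=\bigoplus_{k\geq1}\fP_k$ be the Lie algebra generated by
$\fP_1=P_3$ under \eqref{bracket}. Thus $\fP_k\subset P_{k+2}$.

\begin{de}
An element $r\in\cK$ \emph{represents} $f\in P_m$ if $\rho(r)\in J^m$ and
the Taylor series of $\bar r$ is $f$ plus terms of degree greater than $m$.
\end{de}

Suppose $r$ and $r'$ represent $f$ and $f'$. Then $rr'$ represents $ff'$,
and $(rr'-r'r)/(1-A^2)$ represents $\{f,f'\}$. If $\gamma$ is a mapping
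class, then $\gamma(r)$ represents $\gamma_*f$, where $\gamma$ acts on $P$
through $H$.

\begin{lem}\label{represent}
\begin{enumerate}
\item Every $f\in P_m$ has a representative.
\item Every $f\in\fP_k$ has a representative $r$ with
$\sym_{k+2}\rho(r)\in\fL_k$.
\item If the Taylor series of $\bar r$ has no terms of degree less than $m$,
then $\bar r=\bar r'$ for some $r'\in\cK$ with $\rho(r')\in J^m$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{twist}, $z_\alpha+2$ represents $[\alpha]\cdot[\alpha]$. These
elements span $P_2$.

Next let $(\alpha,\beta)$ be a bounding pair which cuts off a surface of
genus one, with symplectic pair $a,b\in H$. In $\pi_1\Sigma$, the curve
$\beta$ is conjugate to the product of $\alpha$ with a commutator. The
holonomy of this commutator has traceless part $\pm2a\times b$ modulo degree
three, and scalar part $1$ modulo degree four. Together with Lemma
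\ref{twist}, this shows that $z_\alpha-z_\beta$ represents
$\pm4\tau([\alpha],a,b)$ and that its symbol lies in $\fL_1$. The elements
$[\alpha]\wedge a\wedge b$ span $\Lambda^3H$ \cite{Jo1}. Taking products
gives (1), and taking commutators gives (2).

For (3), subtract from $r$ representatives of degrees $m,m+1,\dots,3m$ in
turn. The Taylor series of the remainder vanishes modulo $(P_{>0})^m$. By
\eqref{etale}, the class of the remainder lies in $\fn^m$. Every element of
$\fn^m$ has a lift to $\cK$ which acts by an element of $J^{2m}$.
\end{proof}

We need only a few elements of $\fP$, all of them polynomials in
$b_1,\dots,b_g$. Write $\nabla_i=\nabla_{b_i}$ and
$$q_{ij}=b_i\cdot b_j,\quad q_i=q_{ii},\quad
\Delta_{ij}=q_iq_j-q_{ij}^2,\quad\tau_0=\tau(b_{g-2},b_{g-1},b_g).$$
For $i\neq j$, consider the derivations
$$\partial_{ji}=b_j\cdot\nabla_i,\qquad
D_{ji}=q_j\,(b_i\cdot\nabla_i)-q_{ij}\,\partial_{ji}.$$

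\begin{lem}\label{seeds}
The space $\fP^b$ of elements of $\fP$ which depend only on
$b_1,\dots,b_g$ is stable under all $D_{ji}$. It contains
$q_1^m\Delta_{12}$ and $q_1^m\tau_0$ for all $m\geq0$.
\end{lem}

\begin{proof}
Bracketing with $a_i\cdot a_i$ preserves $P_3$, hence also $\fP$. For
$f,f'\in\fP^b$ we therefore have
$$\nabla_if\cdot\nabla_if'=\tfrac12\{\{a_i\cdot a_i,f\},f'\}\in\fP^b.$$
Taking $f=f'=\tau(b_i,b_j,b_l)$, with $i,j,l$ distinct, gives
$\Delta_{jl}\in\fP^b$. Taking $f=\Delta_{ij}$ then gives
$2D_{ji}f'\in\fP^b$. Finally, the derivation $\sum_{i\neq1}D_{1i}$ kills
$q_1$, and multiplies both $\Delta_{12}$ and $\tau_0$ by $2q_1$. For
$\tau_0$ this holds because it is induced by the linear map
$x\mapsto q_1x-(b_1\cdot x)b_1$, whose trace is $2q_1$.
\end{proof}

\section{Proof of Theorems \ref{total} and \ref{single}}\label{sec.proof}

Fix $c$, and write $F^\pm=F_c^\pm$. Put
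$$m_1=\dots=m_{g-1}=d-1,\qquad m_g=d-1-c,\qquad
n=2\sum_im_i=g(p-3)-2c.$$
Then $n\geq4$, and $n\geq6$ if $c=0$. Also $k_0=2n-7$ when $c=0$, while
$k_c=2n-3$ when $c\geq1$.

\subsection{A matrix coefficient}

Let $v\in V_c$ be the graph basis vector whose last lollipop has stick color
$2c$ and loop color $c$, all other lollipops being colored zero. It is also
a member of the basis of $\cS_c^{ev}$, and we use the same letter for its
class in $F^+$. Write $T_i=T_{\alpha_i}$, and consider
$$\Pi=\prod_{i=1}^g\ \prod_{j=d-m_i}^{d-1}(T_i-\mu_j)\in J^0.$$
In the graph basis, $T_i$ is diagonal with eigenvalue $\mu_{l_i}$. So $\Pi$
kills a graph basis vector of $V_{c'}$ unless $l_i=0$ for $i<g$ and
$l_g\leq c$. In that case $c'=e_g\leq l_g$. It follows that $\Pi$ vanishes
on $V_{c'}$ for $c'>c$. On $V_c$, it is a unit times $h^{n/2}$ times the
orthogonal projection onto $Kv$.

Let $N_i=\sym_0(T_i)-1$, and let $u$ be the restriction of
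$\sym_0(\Pi)=\prod_iN_i^{m_i}$ to $F_c$. Then $u=v\otimes\xi$ for a linear
form $\xi$ which vanishes on $F^-$. We have
\begin{equation}\label{iotau}
N_iu=uN_i=0,\qquad\iota_0(u)=(-1)^{n/2}u.
\end{equation}

\begin{lem}\label{integral}
There is a well-defined linear map $\int:P_n\to\F_p$ such that
$$\int f=\tr\big(u\,\sym_n\rho_c(r)\big)$$
for every representative $r$ of $f$. Moreover $\int\prod_iq_i^{m_i}\neq0$.
In particular, $u\neq0$.
\end{lem}

\begin{proof}
For $r\in\cK$, let $\varphi(r)$ be the coefficient of $v$ in $\rho_c(r)v$,
with respect to the graph basis. It lies in $\cO$ by \eqref{fusion}, applied
to the double of the handlebody. Hence $\varphi(r)\bmod h$ depends only on
$\bar r$. On the other hand, $\tr_{V_c}(\Pi\rho(r))$ is a fixed unit times
$t^n\varphi(r)$. So if $\rho(r)\in J^n$, then
$\tr(u\,\sym_n\rho_c(r))$ is a fixed nonzero multiple of
$\varphi(r)\bmod h$. If $\rho(r)\in J^{n+1}$, both vanish. Lemma
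\ref{represent}(3), applied to the difference of two representatives, now
shows that $\int$ is well defined.

The polynomial $\prod q_i^{m_i}$ is represented by
$r=\prod(z_{\beta_i}+2)^{m_i}$. The graph basis vectors with the same stick
colors as $v$ span a tensor product of $g$ spaces, and $z=z_{\beta_i}$ acts
on the $i$-th factor. This factor has an orthogonal basis
$w_0,\dots,w_{m_i}$ with unit norms, ordered by loop color. For $l<m_i$, the
vector $zw_l$ is $w_{l+1}$ plus an $\cO$-combination of earlier vectors. All
eigenvalues of $z$ are $-2$ modulo $h$. So the reduction modulo $h$ of the
span of the $w_l$ is the cyclic module $\F_p[z]/(z+2)^{m_i+1}$, generated by
$w_0$. It carries a nondegenerate form for which $z$ is self-adjoint. The
nonzero vector $(z+2)^{m_i}w_0$ is orthogonal to the image of $z+2$, so it
cannot be orthogonal to $w_0$. Multiplying over $i$, we see that
$\varphi(r)$ is a unit.
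\end{proof}

Let $L\subset H$ be the span of the $a_i$. Call an index $i$ \emph{free} if
$i<g$ or $c=0$. Let $Q\subset\Sp$ consist of the elements which preserve
$L\otimes\F_p$ and act on $(H/L)\otimes\F_p$ by a product of elementary
transformations $b_i\mapsto b_i+b_j$, with $i$ free and $j\neq i$. This group
contains a Sylow $p$-subgroup $U$ of $\Sp$.

\begin{lem}\label{invariance}
The group $Q$ commutes with $u$. If $i$ is free, $j\neq i$, and $f\in P_n$
is a polynomial in $b_1,\dots,b_g$ of degree less than $p$ in $b_i$, then
$\int\partial_{ji}f=0$.
\end{lem}

\begin{proof}
The elements of $Q$ acting trivially on $(H/L)\otimes\F_p$ form an abelian
group which contains the transvections along the $a_i$. So they commute with
$u$. The transformation $b_i\mapsto b_i+b_j$ is induced by sliding a foot of
the $i$-th handle over the $j$-th handle. If $i$ is free, this
diffeomorphism of the handlebody can be taken to be the identity near the
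graph defining $v$. It thus preserves the line $Kv$, and commutes with the
orthogonal projection onto it. This proves the first assertion.

It follows that $\int f(\dots,b_i+sb_j,\dots)$ does not depend on
$s\in\F_p$. This is a polynomial in $s$ of degree less than $p$, so its
linear coefficient vanishes.
\end{proof}

\begin{lem}\label{nonzero}
There is $f\in\fP_{n-2}$ with $\int f\neq0$. If $c=0$, there is also
$f'\in\fP_{n-5}$ with $\int\tau_0f'\neq0$.
\end{lem}

\begin{proof}
All polynomials in this proof lie in $P$ and depend only on
$b_1,\dots,b_g$, and all integrands have degree $n$. Suppose that $\phi$ is
homogeneous of degree $p-3$ in $b_1$, that $\psi$ does not involve $b_1$, and
that $j\neq1$. Lemma \ref{invariance}, applied to $q_{1j}\psi\phi$, gives
\begin{equation}\label{parts}
\int\psi\,D_{j1}\phi=(p-3+1)\int q_j\psi\phi=-2\int q_j\psi\phi.
\end{equation}
Note that $D_{j1}$ preserves the degree in $b_1$. Put
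$$f=D_{g1}^{m_g}\cdots D_{21}^{m_2}\big(q_1^{d-1}\big).$$
We have $m_2\geq1$ and $D_{21}(q_1^{d-1})=(p-3)q_1^{d-2}\Delta_{12}$. So
$f\in\fP_{n-2}$ by Lemma \ref{seeds}. By \eqref{parts}, $\int f$ is a power
of $-2$ times $\int\prod q_i^{m_i}$, which is nonzero.

Now let $c=0$. Put $m'_j=d-2$ for $j\geq g-2$, and $m'_j=d-1$ otherwise. By
Lemma \ref{seeds},
$$f'=D_{g1}^{m'_g}\cdots D_{21}^{m'_2}\big(q_1^{m'_1}\tau_0\big)
\in\fP_{n-5}.$$
We have $D_{j1}\tau_0=\eta q_j\tau_0$, where $\eta=1$ if $g=3$ and $\eta=0$
if $g>3$. When $\tau_0\phi$ has degree $p-3$ in $b_1$, formula \eqref{parts}
therefore gives
$$\int\psi\tau_0D_{j1}\phi=-(2+\eta)\int q_j\psi\tau_0\phi.$$
Thus $\int\tau_0f'$ is a nonzero multiple of $\int\tau_0^2\prod q_j^{m'_j}$.

To evaluate this, let $j,l\neq i$ and let $\psi$ be independent of $b_i$.
Lemma \ref{invariance}, applied to $q_{il}q_i^{d-1}\psi$, gives
$$\int q_{ij}q_{il}\,q_i^{d-2}\psi=\frac13\int q_{jl}\,q_i^{d-1}\psi.$$
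Expand $\tau_0^2$ as a Gram determinant. The rule with $i=g-2$ replaces it
by $\frac13q_{g-2}\Delta_{g-1,g}$. The rule with $i=g-1$ then replaces
$\Delta_{g-1,g}$ by $\frac23q_{g-1}q_g$. Hence
\[\int\tau_0^2\prod_jq_j^{m'_j}=\frac29\int\prod_jq_j^{d-1}\neq0.\qedhere\]
\end{proof}

\subsection{An operator of rank one}

Let $\fa_k\subset\fl_k$ consist of the restrictions to $F_c$ of those
elements of $\fL_k$ which vanish on $F_{c'}$ for all $c'>c$. This space is
stable under $\Sp$, and $[\fl_j,\fa_k]\subset\fa_{j+k}$.

\begin{prop}\label{rankone}
We have $u\in\fa_{n-2}$.
\end{prop}

\begin{proof}
By Lemmas \ref{nonzero} and \ref{represent}(2), there is $X\in\fL_{n-2}$
with $\tr_{F_c}(uX)\neq0$. Consider
$$X'=\prod_{i=1}^g(\Ad T_i-1)^{2m_i}X\in\fL_{n-2}.$$
We have $(\Ad T_i-1)Y=[N_i,Y]T_i^{-1}$, and $N_i^d=0$. In the binomial
expansion for an index $i<g$, only the middle term survives. Its coefficient
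$\pm\binom{p-3}{d-1}$ is nonzero modulo $p$. Put $N'=\prod_{i<g}N_i^{d-1}$
and $m=m_g$. Up to a nonzero scalar,
$$X'=\sum_{j=0}^{2m}(-1)^j\binom{2m}{j}\,N'N_g^j\,X\,N_g^{2m-j}N'\,
\prod_iT_i^{-2m_i}.$$
On $F_{c'}$ with $c'>c$ we have $N'N_g^m=0$, so every term vanishes. On
$F_c$ we have $N'N_g^m=u$, and by \eqref{iotau} only the term $j=m$ remains.
It is a nonzero multiple of $uXu=\tr(uX)\,u$.
\end{proof}

\subsection{Filling the graded pieces}

We use the theorem of Curtis that an absolutely irreducible $\Sp$-module in
characteristic $p$ has exactly one line of $U$-fixed vectors; see \cite{CL}.
As $U$ is a $p$-group, every nonzero $U$-stable subspace contains this line.
By Lemma \ref{invariance}, the fixed lines of $F^+$ and $(F^+)^*$ are spanned
by $v$ and $\xi$.

For odd $k$ we identify $\fs_k$ with
$\Hom(F^+,F^-)=F^-\otimes(F^+)^*$, as in Lemma \ref{linalg}(1). If $X$ is
odd and $u'$ is an $\Sp$-conjugate of $u$, then $[X,u']$ corresponds to
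$Xu'$.

\begin{lem}\label{first}
We have $\fa_{k_c}=\fs_{k_c}$.
\end{lem}

\begin{proof}
Suppose first that $c\geq1$. Since $\fl$ is generated in degree one and
contains $u$, we have $\fl_1\neq0$. The common kernel of $\fl_1$ in $F^+$ is
a proper submodule, hence zero. So $w=Xv\neq0$ for some $X\in\fl_1$. For
$\gamma\in\Sp$, the element $[[X,u],\gamma u\gamma^{-1}]\in\fa_{2n-3}$
corresponds to
$$\xi(\gamma v)\;w\otimes\xi\gamma^{-1}.$$
Let $C$ be the set of $\gamma$ with $\xi(\gamma v)=\tr(u\gamma)\neq0$. It is
nonempty by irreducibility, and is stable under left multiplication by $U$.
It is also stable under inversion, as one sees by applying $\iota_0$ to
$u\gamma$. The common kernel in $F^+$ of the forms $\xi\gamma^{-1}$,
$\gamma\in C$, is therefore $U$-stable and does not contain $v$. So it is
zero, and $\fa_{2n-3}$ contains $w\otimes(F^+)^*$. Since $F^-$ is
irreducible, $\fa_{2n-3}=\fs_{2n-3}$.

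Now let $c=0$. We claim that $\xi\fl_1\subset(F^-)^*$ is an irreducible
$Q$-module. By Johnson's computation of the abelianization of the Torelli
group \cite{Jo2}, $\fl_1$ is an equivariant quotient of
$\Lambda^3H\otimes\F_p$. A Torelli element which extends over the handlebody
preserves $Kv$, because $v$ is the empty skein. Its symbol $X$ commutes with
$u$. Since $Xu$ and $uX$ lie in different blocks, we get $\xi X=0$. By
Morita \cite[Lemma 2.5]{Mo}, the Johnson images of such elements form the
kernel of $\Lambda^3H\to\Lambda^3(H/L)$. So $\xi\fl_1$ is a quotient of
$\Lambda^3\F_p^g$, which is irreducible under $\SL(g,\F_p)$. Moreover, Lemmas
\ref{nonzero} and \ref{represent}(2) provide $X\in\fl_1$ and
$Y\in\fl_{n-5}$ with
\begin{equation}\label{XY}
\xi(XYv)=\int\tau_0f'\neq0.
\end{equation}
In particular $\xi\fl_1\neq0$, and the claim follows.

The annihilator of $\fl_{n-5}v$ in $(F^-)^*$ is $Q$-stable. If it were
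nonzero, it would share the $U$-fixed line with $\xi\fl_1$, and would then
contain $\xi\fl_1$. This contradicts \eqref{XY}. Hence $\fl_{n-5}v=F^-$.
Therefore $\fa_{2n-7}$ contains $[\fl_{n-5},u]=F^-\otimes\xi$. Since
$(F^+)^*$ is irreducible, $\fa_{2n-7}=\fs_{2n-7}$.
\end{proof}

\begin{lem}\label{step}
For every $k\geq1$, we have $[\fs_k,\fl_1]=\fs_{k+1}$.
\end{lem}

\begin{proof}
Let $Y\in\fu_{-k-1}$ annihilate $[\fs_k,\fl_1]$ under the trace pairing. By
Lemma \ref{linalg}(2), it suffices to show that $Y$ is a scalar. For
$X\in\fl_1$, the element $[X,Y]\in\fu_{-k}$ annihilates $\fs_k$, so it is a
scalar. By the Jacobi identity, $Y$ commutes with $\fl_j$ for all $j\geq2$.
In particular it commutes with all conjugates of $u$, and with $\fs_{k_c}$.

If $Y$ is odd, commuting with $\gamma u\gamma^{-1}$ forces $Y\gamma v=0$.
Then $Y$ vanishes on $F^+$, and $Y=0$ by Lemma \ref{linalg}(1). If $Y$ is
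even, with blocks $Y^\pm$, then $Y^-X=XY^+$ for all $X\in\Hom(F^+,F^-)$. So
$Y$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorems \ref{total} and \ref{single}]
By Lemmas \ref{first} and \ref{step}, we have $\fa_k=\fl_k=\fs_k(c)$ for all
$k\geq k_c$. Lemma \ref{approx} and Proposition \ref{obstruction} now give
Theorem \ref{single}.

If $k\geq2g(p-3)-7$, then $k\geq k_c$ for every $c$. So every element of
$\fs_k(c)$ is the restriction of an element of $\fL_k$ which vanishes on all
$F_{c'}$ with $c'>c$. Induction on $c$ gives
\begin{equation}\label{full}
\fL_k=\bigoplus_c\fs_k(c)\qquad\text{for }k\geq2g(p-3)-7.
\end{equation}
By Lemma \ref{approx}, (c) implies (a) in Theorem \ref{total}. Clearly (a)
implies (b), and (b) implies (c) by Proposition \ref{obstruction}.
\end{proof}

\section{Proof of Theorem \ref{closed}}\label{sec.closed}

We will show that, on a closed surface, it is enough to use operators
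supported on $g-1$ handles and their conjugates.

Cut the lollipop tree along the edge which separates the first $g'$
lollipops from the others, and let $2e$ be the color of that edge. Each
$x_\sigma$ factors as a tensor product, and $|\sigma|$ is additive. So for
the subsurface $\Sigma'$ carrying the first $g'$ handles, the lattice
$\cS'_0$ of \eqref{Sprime} is a direct sum of rescaled copies of the lattices
$\cS'_e(\Sigma')$. Symbols of operators supported in $\Sigma'$ can be
computed on these summands. For $g'=g-1$ we obtain
\begin{equation}\label{cut}
F_0^\pm=\bigoplus_{e=0}^{d-1}F_e^\pm(\Sigma')\otimes W_e,
\end{equation}
where $W_e$ is the module $F_e$ of the last handle. By \cite[\S5]{GM2}, $W_e$
is the $(d-1-e)$-th symmetric power of the standard representation of
$\SL(2,\F_p)$. The $W_e$ are thus absolutely irreducible and pairwise
non-isomorphic, and their dimensions $d-e$ are prime to $p$.

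\begin{lem}\label{fixed}
Every nonzero $\Sp$-submodule $M$ of $\End(F_0)$ contains a nonzero vector
fixed by the subgroup $\SL(2,\F_p)$ of the last handle.
\end{lem}

\begin{proof}
We may extend scalars to $\overline\F_p$. By conjugacy, we may also use the
first handle in place of the last. Restrict to the subgroup $\Sp(4,\F_p)$ of
the first two handles. Then $F_0$ becomes a direct sum of the genus two
modules $F_e^\pm$. By \cite[\S1]{GM4}, these are the restrictions of the
simple $\Sp(4,\overline\F_p)$-modules with highest weights
$$(d-1,\,d-1-e)\quad(e\geq0),\qquad(d-2,\,d-1-e)\quad(e\geq1),$$
written in the standard coordinates.

Let $\Delta(\nu)$ be the Weyl module of highest weight $\nu=(\nu_1,\nu_2)$,
and suppose $\nu_1\leq p-3$. After adding the half-sum of the positive roots
to $\nu$, its pairings with the positive coroots are $\nu_1+2$, $\nu_2+1$,
$\nu_1-\nu_2+1$ and $\nu_1+\nu_2+3$. Only the last can exceed $p$. By
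Jantzen's sum formula \cite[II.8.19]{Ja}, $\Delta(\nu)$ is simple if
$\nu_1+\nu_2\leq p-3$. Otherwise its radical is the simple module
$\Delta(p-3-\nu_2,\,p-3-\nu_1)$. In both cases the socle of $\Delta(\nu)$ is
itself a Weyl module.

In particular, the summands of $F_0$ above are self-dual Weyl modules. So
$\End(F_0)$ extends to a rational $\Sp(4,\overline\F_p)$-module with a Weyl
filtration \cite[II.4.21]{Ja}, all of whose weights satisfy
$|\nu_i|\leq p-3$. A one-parameter group of transvections acts on it by a
polynomial of degree at most $p-3$ in the parameter. Hence $M$ is stable
under the transvections along $\F_p$-rational vectors, with arbitrary
parameter in $\overline\F_p$. These generate $\Sp(4,\overline\F_p)$, so $M$
is a rational submodule.

A simple submodule of $M$ embeds in a factor of the Weyl filtration. It is
therefore a Weyl module $\Delta(\nu)$ with $\nu_1\leq p-3$. Its restriction to
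the $\SL_2$ of one handle has weights at most $p-3$, so it is semisimple,
with the same multiplicities as in characteristic zero. By the branching rule
from $\Sp_4$ to $\Sp_2$, the fixed space has dimension $\nu_1-\nu_2+1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $c=0$ and $k=2(g-1)(p-3)-7$. Regard $\fl_k$ as a subspace of
$\Hom(F_0^+,F_0^-)$. Since $g-1\geq3$, we can apply \eqref{full} to the
subsurface $\Sigma'$ of genus $g-1$. In terms of \eqref{cut}, this shows that
$\fl_k$ contains all operators $\bigoplus_eX_e\otimes1$ with
$X_e\in\Hom(F_e^+(\Sigma'),F_e^-(\Sigma'))$.

Let $M\subset\Hom(F_0^-,F_0^+)$ be the annihilator of $\fl_k$. It is an
$\Sp$-submodule. Suppose $Y\in M$ is fixed by the $\SL(2,\F_p)$ of the last
handle. By Schur's lemma, $Y=\bigoplus_eY_e\otimes1$. Then
$(d-e)\tr(X_eY_e)=0$ for all $e$ and all $X_e$, so $Y=0$. Lemma \ref{fixed}
now gives $M=0$, that is, $\fl_k=\fs_k$.

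By Lemma \ref{step}, $\fl_j=\fs_j$ for all $j\geq k$. Hence (c) implies (a),
by Lemma \ref{approx}. Clearly (a) implies (b), and (b) implies (c) by
Proposition \ref{obstruction}.
\end{proof}

\section{Further comments}

For $g\geq4$, Corollary \ref{level} turns membership in $G_0$ into a finite
condition. A unitary automorphism $x$ of $\cS_0$ lies in $G_0$ if and only if
some $\rho_0(\gamma)$ has the same determinant as $x$ and agrees with $x$
modulo $h^{N_0}$. No smaller power of $h$ would do. We have not determined
the finite group $G(N_0)$ itself. Its first layers are studied in \cite{GM4}
and \cite{DS}.

We have also not found the exact threshold for the closed surface of genus
three, or for a single nonzero color. In these cases Theorem \ref{single}
leaves an interval of possible values. Finally, the results of \cite{DGS}
away from $p$ allow any number of colored points, and it would be interesting
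to have analogs of Theorems \ref{GM} and \ref{total} in that generality.

\begin{thebibliography}{BHMV}

\bibitem[BHMV]{BHMV} {\sc C. Blanchet, N. Habegger, G. Masbaum, P. Vogel.}
Topological quantum field theories derived from the Kauffman bracket.
{\em Topology} {\bf 34} (1995), 883--927.

\bibitem[Bu]{Bu} {\sc D. Bullock.} Rings of $\SL_2(\mathbb C)$-characters and
the Kauffman bracket skein module. {\em Comment. Math. Helv.} {\bf 72}
(1997), 521--542.

\bibitem[BFK]{BFK} {\sc D. Bullock, C. Frohman, J. Kania-Bartoszy\'nska.}
Understanding the Kauffman bracket skein module. {\em J. Knot Theory
Ramifications} {\bf 8} (1999), 265--277.

\bibitem[CL]{CL} {\sc R. W. Carter, G. Lusztig.} Modular representations of
finite groups of Lie type. {\em Proc. London Math. Soc.} {\bf 32} (1976),
347--384.

\bibitem[CM]{CM} {\sc L. Charles, J. March\'e.} Multicurves and regular
functions on the representation variety of a surface in $\SU(2)$.
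{\em Comment. Math. Helv.} {\bf 87} (2012), 409--431.

\bibitem[DGS]{DGS} {\sc R. Detcherry, P. Godfard, R. Santharoubane.} On the
density and surjectivity of $\SO(3)$-Witten-Reshetikhin-Turaev quantum
representations. arXiv:2607.09633.

\bibitem[DS]{DS} {\sc R. Detcherry, R. Santharoubane.} On the kernel of
$\SO(3)$-Witten-Reshetikhin-Turaev quantum representations.
arXiv:2309.11906.

\bibitem[GM1]{GM1} {\sc P. M. Gilmer, G. Masbaum.} Integral lattices in TQFT.
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 40} (2007), 815--844.

\bibitem[GM2]{GM2} {\sc P. M. Gilmer, G. Masbaum.} Integral TQFT for a
one-holed torus. {\em Pacific J. Math.} {\bf 252} (2011), 93--112.

\bibitem[GM3]{GM3} {\sc P. M. Gilmer, G. Masbaum.} Irreducible factors of
modular representations of mapping class groups arising in Integral TQFT.
{\em Quantum Topol.} {\bf 5} (2014), 225--258. arXiv:1110.5666.

\bibitem[GM4]{GM4} {\sc P. M. Gilmer, G. Masbaum.} An application of TQFT to
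modular representation theory. {\em Invent. Math.} {\bf 210} (2017),
501--530.

\bibitem[Go]{Go} {\sc W. M. Goldman.} Invariant functions on Lie groups and
Hamiltonian flows of surface group representations. {\em Invent. Math.}
{\bf 85} (1986), 263--302.

\bibitem[HM]{HM} {\sc K. Habiro, G. Massuyeau.} Symplectic Jacobi diagrams
and the Lie algebra of homology cylinders. {\em J. Topol.} {\bf 2} (2009),
527--569.

\bibitem[Ja]{Ja} {\sc J. C. Jantzen.} Representations of algebraic groups.
Second edition, Amer. Math. Soc., 2003.

\bibitem[Jo1]{Jo1} {\sc D. Johnson.} An abelian quotient of the mapping class
group $\mathcal I_g$. {\em Math. Ann.} {\bf 249} (1980), 225--242.

\bibitem[Jo2]{Jo2} {\sc D. Johnson.} The structure of the Torelli group III:
The abelianization of $\mathcal I$. {\em Topology} {\bf 24} (1985), 127--144.

\bibitem[LW]{LW} {\sc M. Larsen, Z. Wang.} Density of the $\SO(3)$ TQFT
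representation of mapping class groups. {\em Comm. Math. Phys.} {\bf 260}
(2005), 641--658.

\bibitem[MR]{MR} {\sc G. Masbaum, A. W. Reid.} All finite groups are involved
in the mapping class group. {\em Geom. Topol.} {\bf 16} (2012), 1393--1411.

\bibitem[Mo]{Mo} {\sc S. Morita.} Casson's invariant for homology $3$-spheres
and characteristic classes of surface bundles I. {\em Topology} {\bf 28}
(1989), 305--323.

\bibitem[Ts]{Ts} {\sc S. Tsuji.} The Torelli group and the Kauffman bracket
skein module. arXiv:1606.01114.

\end{thebibliography}
\end{document}
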